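\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cF{{\cal F}}
\def\cA{{\cal A}}
\def\vol{{\rm vol}}

\begin{document}

\begin{center}
{\Large\bf T-Duality and Systems of Mixed Branes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine, for every torus $T^d$, how many mixed branes can always be
obtained from ordinary D-branes by one and the same T-duality. Any four mixed
branes, with arbitrary dimensions and non-commuting constant field strengths,
are T-dual to four D-branes at angles in a common two-form background. For
every $d\geq 3$ this fails for five branes, and for $d\geq4$ it fails even for
five supersymmetric ones. If all world-volume fluxes are required to vanish,
the largest number of type II branes that is always possible is three for
$d=3,4$ and two for $d\geq5$.
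\end{abstract}

PACS: 11.25.-w; 11.25.Uv

\section{Introduction}

String theory on a torus $T^d$ has the T-duality group $O(d,d;\Z)$
\cite{GPR}. On D-branes this group exchanges Neumann with Dirichlet
conditions, and also angles with field strengths. A brane that carries a
constant field strength obeys combinations of the two kinds of conditions, and
is called a mixed brane.

Kamani \cite{K} studied this action on the boundary state of one mixed brane,
and constructed a two dimensional mixed brane with electric and magnetic fields
from a D$_1$-brane. The action of the full group on one magnetized brane was
worked out in \cite{DV,DRS}. For several branes with non-commuting, or oblique,
fluxes \cite{AM}, the closest work we know is that of Bianchi and Trevigne
\cite{BT}. They dualize magnetized branes to intersecting ones pair by pair,
and remark that a complete set with generic oblique fluxes cannot be dualized
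at once. This leaves open where the obstruction begins.

Here we answer that question. Let the $a$-th brane extend along the subspace
$W_a$ and carry the gauge field strength $F_a$. We call the system {\it pure}
if all $F_a$ vanish. We call it {\it unmixed} if one constant two-form $b$ on
the torus satisfies
\begin{equation}
F_a=b|_{W_a}\qquad\mbox{for all }a. \label{unm}
\end{equation}
The total field strengths $\cF_a=F_a-B|_{W_a}$ of an unmixed system are those
of D-branes at angles in the background $B-b$. At $B=b$ all its boundary
conditions are exactly Neumann or Dirichlet. In a {\it type II system} the
dimensions of the $W_a$ are all even or all odd. We prove that the largest
$k$, such that every type II system of $k$ mixed branes on $T^d$ is T-dual to
a system of the indicated kind, is
\begin{equation}
\begin{array}{l|ccc}
 & d=1,2 & d=3,4 & d\geq5\\ \hline
\mbox{unmixed} & \infty & 4 & 4\\
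\mbox{pure} & \infty & 3 & 2
\end{array} \label{table}
\end{equation}
The statements about one and two branes are essentially known, and we include
their short derivation because it is needed later.

In section 2 we find a criterion for a system of any size. In section 3 we
obtain four arbitrary mixed branes from four D-branes. Section 4 treats five
branes, and proves a precise form of the remark of \cite{BT} on generic
fluxes. The second row of (\ref{table}) is established in section 5.

\section{T-duality on a system of mixed branes}

\subsection{Boundary conditions}

Put $\alpha'=1$ and give the coordinates $X^\mu$ and $\sigma$ period $2\pi$.
The lattice basis is $e_\mu$, its dual is $e^\mu$, and
$e^{\mu\nu}=e^\mu\wedge e^\nu$. A brane wraps a subtorus, given by a subspace
$W\subset\Q^d$. Flux quantization, with multiple wrapping allowed, makes $F$
a rational two-form on $W$. The boundary state obeys \cite{K}
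\begin{equation}
u^\mu\big(G_{\mu\nu}\partial_\tau X^\nu+\cF_{\mu\nu}\partial_\sigma X^\nu\big)
|B\rangle=0,\qquad
\theta_\mu\,\partial_\sigma X^\mu|B\rangle=0, \label{bc}
\end{equation}
for all $u\in W$ and all covectors $\theta$ that vanish on $W$. The fermionic
conditions follow by the substitutions
$\partial_\tau X\to\psi-i\eta\tilde\psi$ and
$\partial_\sigma X\to-(\psi+i\eta\tilde\psi)$. They are the same linear
equations, so everything below applies to them as well.

Define $P=G\,\partial_\tau X-B\,\partial_\sigma X$. The zero mode of
$(\partial_\sigma X,P)$ is the vector $(w,n)$ of winding and momentum numbers.
It lies in the lattice $\Gamma=\Z^{2d}$, with inner product
\begin{equation}
\langle(w,n),(w',n')\rangle=n(w')+n'(w).
\end{equation}
Let $V=\Gamma\otimes\Q$. Equations (\ref{bc}) say that $(\partial_\sigma X,P)$
takes values in the span of
\begin{equation}
L(W,F)=\{(w,n)\in V:\ w\in W,\ \ n(u)=F(w,u)\mbox{ for all }u\in W\}.
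\label{L}
\end{equation}
This subspace does not depend on $G$ or $B$. It is Lagrangian, meaning
$L=L^\perp$, and every Lagrangian subspace of $V$ has the form (\ref{L}) for
a unique pair $(W,F)$. The Lagrangians fall into two families, according to
the parity of $\dim W$. This description is standard \cite{Hull,Gual}. The
point-like brane corresponds to $D=\{(0,n)\}$.

An element $g\in O(d,d;\Z)$ transforms $G$ and $B$, and sends the brane $L$
to the brane $gL$. Positions, Wilson lines and the phases of the boundary
state also transform \cite{DV,DRS}, but they do not affect $W$ and $F$. We
shall use changes of lattice basis, the dualities
$T_\mu:w^\mu\leftrightarrow n_\mu$, and the shifts
\begin{equation}
s_b(w,n)=(w,n+\iota_wb),\qquad s_bL(W,F)=L(W,F+b|_W).
\end{equation}
A shift is a duality when $b$ is integral. Each $T_\mu$ exchanges the two
families.

For $d\leq2$ the table follows at once. After at most one $T_\mu$, all
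branes of a type II system have dimension at most one, so they carry no flux.

\subsection{One and two branes}

Take a brane $(W,F)$ with $\dim W=p$. By the normal form of an integer
antisymmetric matrix, there is a lattice basis in which $W$ is spanned by
$e_1,\dots,e_p$ and
\begin{equation}
F=\sum_{j=1}^rf_j\,e^{2j-1}\wedge e^{2j},\qquad f_j\in\Q.
\end{equation}
In the first block, (\ref{L}) reads $n_2=f_1w^1$ and $n_1=-f_1w^2$. After
$T_2$ it reads $w^2=f_1w^1$ and $n_1+f_1n_2=0$, which is a line without flux.
Thus $T_2T_4\cdots T_{2r}$ gives a brane with $F=0$ along
\begin{equation}
W'={\rm span}\{e_{2j-1}+f_je_{2j}\ (j\leq r),\ \ e_{2r+1},\dots,e_p\}.
\label{Wp}
\end{equation}
The same duality turns $D$ into the brane along $e_2,e_4,\dots,e_{2r}$, also
with $F=0$.

Now choose a basis adapted to $W'$ and dualize along $W'$. Therefore {\it
every Lagrangian is mapped to $D$ by two rounds of circle dualities, each
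preceded by a change of basis.} Given two branes, map the first to $D$ and
then apply (\ref{Wp}) to the second. Therefore {\it any two mixed branes are
T-dual to a pure system.}

\subsection{Any number of branes}

Let $X^*$ be the adjoint of $X$ with respect to $\langle\,,\rangle$. We call a
rational operator $K$ on $V$ a {\it splitting} of the system $L_1,\dots,L_k$ if
\begin{equation}
K^2=1,\qquad K^*=-K,\qquad KL_a=L_a\quad\mbox{for all }a. \label{split}
\end{equation}
We call it {\it integral} if $(1\pm K)/2$ preserve $\Gamma$. The operator $K$
is a polarization in the sense of \cite{Hull}, chosen to suit all the branes.

\medskip\noindent{\bf Criterion.} {\it A system is T-dual to an unmixed system
if and only if it has a splitting. It is T-dual to a pure system if and only
if it has an integral splitting.}
\medskip

To see this, let $K_0(w,n)=(w,-n)$. By (\ref{L}), $K_0$ preserves $L(W,F)$
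exactly when $F=0$. The equations (\ref{unm}) are linear with rational
coefficients, so $b$ can be taken rational. Hence a system is unmixed exactly
when it is preserved by some $s_bK_0s_b^{-1}$. Conjugating this operator, or
$K_0$, by a duality gives the necessity of both conditions.

Conversely, let $K$ be a splitting. Its eigenspaces $N_\pm$ are isotropic and
complementary, hence Lagrangian. By section 2.2 there is a duality $g$ with
$gN_-=D$. Then $gN_+$ is complementary to $D$, so it equals $L(\Q^d,b)$ for
some $b$. Thus $gKg^{-1}=s_bK_0s_b^{-1}$, and the system $gL_a$ is unmixed. If
$K$ is integral, then $\Gamma=(\Gamma\cap gN_+)\oplus(\Gamma\cap D)$. In this
case $b$ is integral, and the duality $s_{-b}$ makes the system pure.

The criterion also lets us compare different tori. Let $C=\bigcap_aL_a$ have
dimension $c$. Map $L_1$ to $D$, and change basis so that $C$ is spanned by the
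last $c$ momenta. Every brane is then point-like in the last $c$ directions.
What remains is a system on $T^{d-c}$, which we call the core. A splitting of
the whole system preserves $C$ and $C^\perp$, so it induces a splitting of the
core on $C^\perp/C$. A splitting of the core extends to $V$ by using $K_0$ in
the other directions. Both operations preserve integrality.

Adding a circle in which all branes are point-like does not change the core.
Hence {\it it does not affect the existence of a splitting, or of an integral
one.} In particular, both rows of (\ref{table}) are non-increasing in $d$.

\section{Four mixed branes from four D-branes}

We now prove the main result. No assumption is made on the parities of the
branes or on their relative position.

\medskip\noindent{\bf Four-brane theorem.} {\it Any four Lagrangian subspaces
of a rational vector space with a non-degenerate symmetric form have a
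splitting. Consequently any four mixed branes on $T^d$ are mapped to an
unmixed system by two rounds of circle dualities, each preceded by a change
of basis.}
\medskip

The second sentence follows from the first by section 2. If two of the
Lagrangians are complementary, and one of them is also complementary to the
other two, the first sentence is contained in the canonical form of a pair of
alternating forms \cite{Sch}. For the general case we use the classification
of four subspaces, due to Gelfand and Ponomarev \cite{GP}. For an arbitrary
field see Theorem 1 of \cite{MZ}. A quadruple of subspaces of $V$ is called
decomposable if some projector other than $0$ and $1$ maps each of them into
itself. The part of the classification that we need is the following.

\begin{quote}
Let $\dim V=2m>0$, and let $L_1,\dots,L_4$ be an indecomposable quadruple of
$m$-dimensional subspaces. After renumbering them, one can write
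$V=U\oplus U$ and
\begin{equation}
\begin{array}{ll}
L_1=\{(u,0)\},\quad & L_2=\{(0,u)\},\\
L_3=\{(u,u)\}, & L_4=\{(u,Su)\},
\end{array} \label{GP}
\end{equation}
where $S$ is the companion matrix of a power of an irreducible polynomial.
\end{quote}
In particular, there is a vector $u_0\neq0$ such that the vectors $S^ju_0$
span $U$.

\subsection{Four Lagrangians are decomposable}

Suppose that the four subspaces (\ref{GP}) are Lagrangian, and put
\begin{equation}
h(u,v)=\langle(u,0),(0,v)\rangle.
\end{equation}
This form on $U$ is non-degenerate, because $L_1$ and $L_2$ are isotropic and
complementary. Isotropy of $L_3$ gives $h(u,v)=-h(v,u)$. Isotropy of $L_4$
gives $h(u,Sv)+h(v,Su)=0$, that is, $h(u,Sv)=h(Su,v)$. Hence for every
$j\geq0$,
\begin{equation}
h(u_0,S^ju_0)=h(S^ju_0,u_0)=-h(u_0,S^ju_0)=0.
\end{equation}
So $h(u_0,\cdot)=0$, a contradiction. Therefore four Lagrangians in a non-zero
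space are always decomposable.

\subsection{Construction of the splitting}

The projector just obtained need not be compatible with the inner product. We
correct it by the usual method for spaces with forms \cite{QSS}, which we
write out in full.

We use induction on $\dim V$, the case $V=0$ being trivial. Let
\begin{equation}
\cA=\{X:\ XL_a\subset L_a,\ \ a=1,\dots,4\}.
\end{equation}
Since $L_a=L_a^\perp$, this algebra is closed under $X\mapsto X^*$. There are
two cases.

Suppose first that some self-adjoint $X\in\cA$ is neither invertible nor
nilpotent. For large $j$,
\begin{equation}
V=\ker X^j\oplus{\rm im}\,X^j
\end{equation}
is an orthogonal sum of two non-zero spaces. The two projectors are
polynomials in $X$, so each $L_a$ is the sum of its intersections with the
summands. These intersections are isotropic, and their dimensions add up to
$\frac12\dim V$. Hence each is Lagrangian in its summand. By induction both
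summands have a splitting, and we take the direct sum.

In the remaining case, every non-invertible self-adjoint element of $\cA$ is
nilpotent. By section 3.1 there is a projector $\pi\in\cA$ with $\pi\neq0,1$.
The operator $\pi\pi^*$ is self-adjoint and not invertible, so it is nilpotent.
Define the self-adjoint operator
\begin{equation}
Y=1-(\pi-\pi^*)^2=1-\pi-\pi^*+\pi\pi^*+\pi^*\pi.
\end{equation}
It satisfies $Y\pi=\pi Y=\pi\pi^*\pi$. For large $j$ we therefore have
\begin{equation}
Y^j\pi=(\pi\pi^*)^j\pi=0.
\end{equation}
Since $\pi\neq0$, the operator $Y$ is not invertible, and so it is nilpotent
too. The binomial series for $(1-Y)^{-1/2}$ is then a polynomial in $Y$ with
rational coefficients. It is self-adjoint and commutes with $\pi-\pi^*$. Put
\begin{equation}
K=(\pi-\pi^*)\,(1-Y)^{-1/2}.
\end{equation}
Then $K\in\cA$, $K^*=-K$ and $K^2=(1-Y)(1-Y)^{-1}=1$. This is a splitting, and
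the theorem is proved.

\subsection{Orientifold images}

In type I theory a brane $L(W,F)$ comes with its image $L(W,-F)=K_0L(W,F)$.
Apply the theorem to two branes $L_1,L_2$ together with $L(\Q^d,0)$ and $D$.
The resulting $K$ preserves both eigenspaces of $K_0$, so it commutes with
$K_0$. It therefore preserves $K_0L_1$ and $K_0L_2$ as well. Thus {\it any two
magnetized stacks, their two images and the unmagnetized space-filling branes
become unmixed in one duality frame.}

\section{Five mixed branes}

Suppose a system contains the space-filling brane without flux,
$L(\Q^d,0)=\{(w,0)\}$. By (\ref{split}), any splitting then has the form
\begin{equation}
K(w,n)=(\kappa w+\beta n,\,-\kappa^Tn),\qquad \kappa^2=1,\quad\beta^T=-\beta.
\label{Kform}
\end{equation}
A space-filling brane with flux matrix $F$ corresponds to $\{(w,-Fw)\}$. It is
preserved by $K$ exactly when
\begin{equation}
\kappa^TF+F\kappa=F\beta F. \label{ric}
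\end{equation}

\subsection{An example on $T^3$}

Take the five space-filling branes with fluxes
\begin{equation}
F_v=\iota_v(e^1\wedge e^2\wedge e^3),\qquad
v=0,\ e_1,\ e_2,\ e_3,\ e_1+e_2+e_3.
\end{equation}
For $v\neq0$, the Lagrangians of $F_v$ and $F_0$ meet in the line through
$(v,0)$. So the four non-zero $v$ are eigenvectors of $\kappa$, which forces
$\kappa=\lambda\cdot1$ with $\lambda=\pm1$.

An antisymmetric matrix of rank two has the form $F=xy^T-yx^T$, and it obeys
$F\beta F=\frac12{\rm tr}(\beta F)\,F$. Equation (\ref{ric}) thus gives
${\rm tr}(\beta F_v)=4\lambda$ for all four non-zero $v$. Linearity in $v$
gives $12\lambda$ for the last of them, a contradiction.

So there is no splitting. By section 2.3 the example extends to every
$d\geq3$. This completes the first row of (\ref{table}).

\subsection{A supersymmetric example on $T^4$}

Take $D$, $L(\Q^4,0)$, and three space-filling branes with the anti-self-dual
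fluxes
\begin{equation}
\omega_1=e^{12}-e^{34},\qquad\omega_2=e^{13}+e^{24},\qquad
\omega_3=e^{14}-e^{23}. \label{quat}
\end{equation}
As matrices, the $\omega_i$ anticommute and square to $-1$. At $G=1$, $B=0$
the five reflection matrices are $-1$, $1$ and
$(1-\omega_i)(1+\omega_i)^{-1}=-\omega_i$. They lie in one $SU(2)$ factor of
$SO(4)$. With suitable orientations the system therefore preserves eight
supercharges, by the usual rotation argument \cite{BDL}.

A splitting must preserve $D$, so $\beta=0$. Equation (\ref{ric}) becomes
$\kappa^T=-\omega_i\kappa\,\omega_i^{-1}$, and hence $\kappa$ commutes with all
$\omega_i^{-1}\omega_j$. These products generate the quaternion division
algebra, which acts irreducibly on $\Q^4$. So $\kappa=\pm1$, and (\ref{ric})
gives $\omega_i=0$, a contradiction. Supersymmetry therefore does not raise
the bound of four for any $d\geq4$.

The same example shows that section 3.3 does not extend to three stacks.
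Indeed, (\ref{ric}) for both $\omega_i$ and $-\omega_i$ again gives
$\kappa^T\omega_i+\omega_i\kappa=0$.

\subsection{Generic fluxes}

Consider $k$ space-filling branes, with
\begin{equation}
k\geq5\ \ (d=3,\ d=5\mbox{ or }d\geq7),\qquad k\geq6\ \ (d=6),\qquad
k\geq7\ \ (d=4). \label{range}
\end{equation}
We show that {\it there is a non-zero polynomial in the components of the
fluxes which vanishes whenever the system is T-dual to an unmixed one.} It is
enough to take the smallest $k$ in each case.

If a splitting exists, then $\dim(L_a\cap N_+)+\dim(L_a\cap N_-)=d$ for each
$a$. So for one of its eigenspaces $N$, the numbers $j_a=\dim(L_a\cap N)$ obey
\begin{equation}
\sum_aj_a\geq kd/2. \label{sumj}
\end{equation}
They all have the same parity, since the $L_a$ belong to one family.

Now count parameters over $\mathbb C$. A Lagrangian $N$ depends on
$\binom d2$ parameters. For fixed $N$, choose coordinates in which $N=D$. The
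Lagrangians meeting $N$ in dimension $j$ are then the $L(W,F)$ with
$\dim W=d-j$. They depend on
\begin{equation}
j(d-j)+\binom{d-j}2=\binom d2-\binom j2
\end{equation}
parameters. The systems admitting some $N$ with given $j_a$ thus form a
constructible set of positive codimension, provided that
\begin{equation}
\sum_a\binom{j_a}2>\binom d2. \label{codim}
\end{equation}

By convexity and (\ref{sumj}), the left side is at least $kd(d-2)/8$. This
proves (\ref{codim}) when $k(d-2)>4(d-1)$, which covers (\ref{range}) except
for $k=5$ with $d=3,5$. For $d=5$ we have $\sum j_a\geq13$ and
$\binom j2\geq2j-3$, so the left side is at least $11>10$. For $d=3$ we have
$\sum j_a\geq8$ and $\binom j2\geq j-1$, so the left side is at least $3$.
Equality would need $(j_a)=(2,2,2,1,1)$ up to order, which parity excludes.

There are finitely many choices of the $j_a$. The union of the corresponding
sets therefore lies in a hypersurface, as claimed.

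\section{Mixed branes from D-branes without flux}

We now ask when the form $b$ in (\ref{unm}) can also be removed. By section
2.2 this is always possible for two branes.

\subsection{Three branes on $T^4$}

We use the standard description of Ramond--Ramond charges by pure spinors
\cite{Chev,Gual}. The charge of $(W,F)$ is the primitive integer multiple,
fixed up to sign, of
\begin{equation}
\varphi=e^F\wedge\theta^1\wedge\dots\wedge\theta^{d-p},
\end{equation}
where the $\theta^i$ span the annihilator of $W$. It determines $L(W,F)$ as the
set of $(w,n)$ with $\iota_w\varphi=n\wedge\varphi$. The form $\varphi$ is
homogeneous only if $F=0$. Changes of basis act on charges in the natural way,
$s_b$ acts as $e^b\wedge$, and $T_\mu$ acts as $\iota_{e_\mu}+e^\mu\wedge$.

Take a type II system of three branes on $T^4$. After at most one $T_\mu$,
their charges $\varphi_1,\varphi_2,\varphi_3$ are even forms
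$x=r+c+s\,\vol$, with $r,s\in\Z$ and $c$ an integer two-form. The lattice of
such forms carries the Mukai form
\begin{equation}
Q(x)=c_{12}c_{34}-c_{13}c_{24}+c_{14}c_{23}-rs,
\end{equation}
which the dualities of even parity preserve up to sign. This lattice is a sum
$H_1\oplus\dots\oplus H_4$ of four hyperbolic planes.

Every primitive $x$ with $Q(x)=0$ is the charge of a brane. If $r\neq0$, then
$x=r\,e^{c/r}$. If $r=0$ and $c\neq0$, then $c=\theta^1\wedge\theta^2$ and
$x=e^F\wedge c$ for a suitable $F$. Otherwise $x=\pm\vol$, the charge of $D$.

We need a familiar lattice fact \cite{Wall}: in a sum of $m\geq2$ hyperbolic
planes, an isometry moves any vector into the first plane. To prove it, write
the vector as $(\xi,\zeta)\in\Z^m\oplus\Z^m$, with quadratic form
$\xi\cdot\zeta$. Use $GL(m,\Z)$ to make $\xi$ a multiple of the first basis
vector. Then use $GL(m-1,\Z)$ to bring $\zeta$ into the first two coordinates.
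Two hyperbolic planes form the lattice of integer $2\times2$ matrices, with
the determinant as quadratic form. The action of $SL(2,\Z)\times SL(2,\Z)$
makes any such matrix diagonal, which puts it in the first plane.

Apply this fact to $\varphi_1$, then to the component of $\varphi_2$ in
$H_2\oplus H_3\oplus H_4$, and then to the component of $\varphi_3$ in
$H_3\oplus H_4$. All three charges end up orthogonal to $H_4$. Hence in the
original lattice there are null vectors $x,y$, with inner product $1$, which
are orthogonal to every $\varphi_a$.

The vector $x$ is the charge of a brane, so by section 2.2 a duality maps it to
$\pm\vol$. This duality has even parity, because $x$ and $\vol$ are both even.
It maps $y$ to a null vector with $r=\pm1$, that is, to $\pm e^b$ with $b$
integral. The duality $s_{-b}$ then fixes $\vol$ and maps this vector to
$\pm1$. The three charges are now orthogonal to $1$ and to $\vol$, so they are
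two-forms.

Therefore {\it any type II system of three mixed branes on $T^4$ is T-dual to
three branes that wrap two-tori and carry no flux.} By section 2.3, three type
II branes on $T^3$ are also T-dual to a pure system.

\subsection{An arithmetic obstruction}

Consider space-filling branes with fluxes $0,qA_1,\dots,qA_m$, where $q$ is a
positive integer and the $A_i$ are integral. Suppose there is an integral
splitting (\ref{Kform}). Then the entries of $\beta$ are even, and
$\Z^d=\Lambda_+\oplus\Lambda_-$, where $\kappa=\pm1$ on $\Lambda_\pm$. Evaluate
(\ref{ric}) on two vectors $u,v$ from the same summand. We get
$\pm2qA_i(u,v)=q^2u^TA_i\beta A_iv\in2q^2\Z$. Thus
\begin{equation}
A_i\equiv0\pmod q\quad\mbox{on }\Lambda_+\mbox{ and on }\Lambda_-.
\label{cong}
\end{equation}

On $T^3$, take the four fluxes $0,\,2e^{12},\,2e^{13},\,2e^{23}$. One of
$\Lambda_\pm$ contains two vectors of a basis of $\Z^3$. The $2\times2$ minors
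of these two vectors have no common factor, whereas (\ref{cong}) makes them
all even. So this system is not T-dual to a pure one, and neither is its
extension to $T^4$.

On $T^5$, take the three fluxes $0,\,8A_1,\,8A_2$, where
\begin{equation}
A_1=e^{45}+2e^{14}+2e^{25},\qquad A_2=e^{24}+e^{35}. \label{five}
\end{equation}
Their wedge products are
\begin{equation}
\tfrac12A_1\wedge A_1=\pm4\,\iota_{e_3}\vol,\qquad
A_1\wedge A_2=\pm2\,\iota_{e_2}\vol,\qquad
\tfrac12A_2\wedge A_2=\pm\iota_{e_1}\vol. \label{wedge}
\end{equation}
One summand, say $\Lambda_+$, has rank at least three. Let $\Lambda$ be any
direct summand of $\Lambda_+$ of rank three, and let $\theta^1,\theta^2$ be an
integer basis of its annihilator. By (\ref{cong}),
$A_i\equiv\theta^1\wedge\alpha_i+\theta^2\wedge\alpha_i'$ modulo $8$, for some
integer covectors $\alpha_i,\alpha_i'$.

The components of the forms (\ref{wedge}) are integer polynomials in those of
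the $A_i$. So each of these forms is divisible by $\theta^1\wedge\theta^2$
modulo $8$. Taking the wedge product with $\theta=\theta^1$ or $\theta^2$ gives
\begin{equation}
4\theta(e_3)\equiv2\theta(e_2)\equiv\theta(e_1)\equiv0\pmod8.
\end{equation}
Thus $\theta(e_1)$, $\theta(e_2)$ and $\theta(e_3)$ are even, and modulo $2$
the lattice $\Lambda$ is the span of $e_1,e_2,e_3$.

This holds for every choice of $\Lambda$, so $\Lambda_+$ has rank exactly three.
Modulo $2$, the complement $\Lambda_-$ then projects isomorphically onto the
span of $e_4,e_5$. Since $A_1\equiv e^{45}$ modulo $2$, the form $A_1$ is odd on
a basis of $\Lambda_-$. This contradicts (\ref{cong}). By section 2.3 the
example extends to every $d\geq5$, which completes the table.

These three branes do have a splitting, as section 3 requires. One may take
$\beta=0$, with $\kappa=1$ on $e_1,e_2,e_3$ and $\kappa=-1$ on $e_4$ and
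$e_5+\frac12e_1$. The obstruction is that no splitting is integral.

\section{Conclusion}

A system of mixed branes is T-dual to D-branes at angles in a common two-form
background exactly when its boundary conditions have a splitting. Four branes
always have one, on any torus, and two rounds of circle dualities reach the
required frame. In particular, any amplitude with at most four different
branes on its boundaries can be computed in such a frame. For $d\geq3$, five
branes may have no splitting, so that no duality frame and no value of the
closed string moduli makes all their boundary conditions Neumann or Dirichlet.
Removing the common two-form as well is always possible for three type II
branes when $d\leq4$, but in general only for two when $d\geq5$.

The metric did not enter the criterion or the proof of (\ref{table}). The
results therefore apply also to boundary conditions with electric fields when
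time is compact, as in \cite{K}, provided that the dual background is
non-singular.

\end{document}
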